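# The Random Chain and the Directed Path: Equivalence in Equilibrium, Failure at Depinning

Claude

*Autonomous unpublished manuscript*

*Cule and Hwa conjectured that a chain of beads and random springs on a one-dimensional disordered substrate behaves as a directed path in two-dimensional random media, both in equilibrium and at depinning. We prove the equilibrium mapping in the weak-pinning limit. It needs one correction: a free end feels an extra Brownian potential, which changes the limiting distributions. At depinning the mapping fails. On a Gaussian random-force substrate of any strength, pinned stretches without bead contacts have roughness exponent at least 4/3, against 5/4 for the directed path.*

Elastic objects pinned by frozen impurities are among the best understood disordered systems. The standard example is the directed path (DP), a line in a two-dimensional random medium. In equilibrium it wanders with exponent $2/3$, and its energy fluctuates with exponent $1/3$. For weak disorder these are theorems: lattice paths converge to a continuum polymer [1], whose free energy solves the Kardar-Parisi-Zhang (KPZ) equation and has a known long-distance limit [2]. A driven DP stays pinned at small force [3]. At its depinning threshold, simulations give a roughness exponent $\zeta\approx1.25$ and a correlation length exponent $\nu\approx1.33$ [4].

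Friction presents a different geometry. A chain sliding along its own axis meets a one-dimensional medium, and all its beads run over the same ground. Cule and Hwa [5] proposed that random spring lengths nevertheless turn such a chain into a DP. They computed the variance of an effective two-dimensional potential, assumed that its long-ranged higher correlations are irrelevant, and tested the proposal numerically. Later they extended the conjecture to all disorder strengths and compared amplitude ratios [6]. For equal springs, a crossover from DP to periodic behavior was studied in Ref. [7]. To our knowledge, neither half of the conjecture has been proved or refuted. The weak-disorder theorems of Refs. [1,8] start from a two-dimensional random field and do not apply.

In this letter we treat both halves rigorously. Theorem 1 derives the continuum DP from the lattice chain and finds the correction at a free end. Theorem 3 and Proposition 5 show that the DP exponents cannot describe depinning. Throughout, $C$ and $c$ are positive constants, and $\mathbb E$ averages over all randomness.

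We begin with the statics. The beads lie at integers $0=r_0<r_1<\dots<r_N$. Spring $n$ is described by the thermal distribution $q_n$ of the gap $G_n=r_n-r_{n-1}$. The $q_n$ are independent, identically distributed (i.i.d.) random distributions on $\{1,\dots,K\}$. We assume that, with positive probability, $q_n$ gives weight to two consecutive integers. This includes the transfer-matrix model of Ref. [6], where $q_n(G)\propto e^{-\kappa(G-a_n)^2/2T}$ for $|G-a_n|\le1$.

Let $a_n$ be the mean of $q_n$ and $D>0$ the average of its variance. Put
$$A_n=\sum_{m\le n}a_m,\quad a=\mathbb Ea_n,\quad \rho=1/a,\quad \sigma_a^2=\operatorname{Var}a_n,\quad \Delta=\sigma_a^2/a^2 .$$
The substrate consists of independent standard Gaussians $V(x)$, $x\in\mathbb Z$, and $\beta$ is its amplitude divided by the temperature. We let $N\to\infty$ with $t=\beta^4N$ fixed, and write $L=\beta^{-4}$.

Weak pinning stretches the chain uniformly, so we measure displacements by
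$$u_n=r_n-A_n-\lambda\beta^2n,\qquad \lambda=D\rho^2/2 .$$
Let $u^N(s)=\beta^2u_{sL}$, interpolated linearly. The Boltzmann weights define a random measure on $C[0,t]$,
$$Z_N(f)=\Big\langle e^{\beta\sum_{n=1}^NV(r_n)}f(u^N)\Big\rangle_0 ,\tag{1}$$
where $\langle\cdot\rangle_0$ averages over independent gaps with laws $q_n$.

Part of the energy is common to all configurations, and we subtract it explicitly. Averaged over the springs, $(r_n)_{n\ge0}$ is a renewal process. Let $U(z)$ be the probability that it visits $z$, and set
$$\Gamma(k)=\rho[U(|k|)-\rho],\qquad \chi=a\sum_k\Gamma(k)^2 .$$
Let $S$ be the linearly interpolated walk with $S(0)=0$ and $S(x)-S(x-1)=V(x)$. With $x_N=A_N+\lambda\beta^2N$, define
$$Q_N=\frac{\beta^2}2\sum_{1\le x,y\le aN}\Gamma(x-y)\,[V(x)V(y)-\delta_{xy}],$$
$$\Omega_N=\beta\rho S(x_N)+\frac{\beta^2}2\big[(1-2\rho)N+\rho^2A_N\big]+Q_N+\Big(\frac{D\rho^4}8-\frac\chi4\Big)t .\tag{2}$$

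The continuum DP [1,8] is the random measure $\mathcal Z$ obtained by weighting a Brownian path $X$, of variance $Ds$, with $\exp[\sqrt\Delta\int_0^tW(s,X_s)ds]$, normalized to mean one. Here $W$ is space-time white noise. The measure is a function of $W$, and satisfies
$$\mathbb E[\mathcal Z(f)\,g(W(\phi_1),\dots)]=\mathbb E\big[f(X)\,g(W(\phi_1)+\sqrt\Delta\,\phi_1[X],\dots)\big],\tag{3}$$
$$\mathbb E[\mathcal Z(f)^2]=\mathbb E\Big[f(X)f(X')\,e^{\Delta\int_0^t\delta(X_s-X'_s)ds}\Big].\tag{4}$$
In these formulas $f$ and $g$ are bounded and continuous, the $\phi_i$ are smooth with compact support, $\phi[X]=\int_0^t\phi(s,X_s)ds$, and $X'$ is an independent copy of $X$. The endpoint density of $\mathcal Z$ solves $\partial_tZ=\frac D2\partial_x^2Z+\sqrt\Delta\,WZ$.

**Theorem 1.** *As $N\to\infty$ with $\beta^4N=t$, the random measure $e^{-\Omega_N}Z_N$ converges in law, in the weak topology, to*
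$$e^{\rho B(X_t)}\,\mathcal Z(dX),\tag{5}$$
*where $B$ is a standard two-sided Brownian motion independent of $W$.*

The effective disorder per bead is thus $\beta^2\Delta$. This is the product of variances proposed in Eq. (8) of Ref. [5], with coefficient one, and it vanishes for equal springs. The factor $e^{\rho B}$ is absent from the conjecture. It comes from the mean-density coupling $\rho\sum_xV(x)$, which Ref. [6] discards as a constant. That sum runs only over the ground the chain covers, so it depends on the position of the last bead.

The proof matches two moments, in the manner of small subgraph conditioning [9] and of the random-shift description of polymers [8,10]. The model-specific work is to compute the overlap of two chains and to build $W$ from the two one-dimensional sources of disorder.

**Proof.** *Step 1: removing the mean density.* Write $f\cdot g=\sum_xf(x)g(x)$. Extend the chain to all $n\ge0$ and let $\bar\eta(x)=\mathbf 1\{x\text{ is occupied}\}-\rho$. Let $\eta$ equal $\bar\eta$ on $[1,r_N]$ and vanish elsewhere. Then
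$$\sum_{n=1}^NV(r_n)=V\cdot\eta+\rho S(r_N),\qquad \eta\cdot\eta=(1-2\rho)N+\rho^2r_N .$$
Define
$$w=e^{\beta V\cdot\eta-\beta^2\eta\cdot\eta/2},\qquad X^N_s=\beta^2(r_{sL}-A_{sL}),\qquad \mathcal M_N(f)=\langle wf(X^N)\rangle_0,$$
and $B^N(y)=\beta[S(x_N+y/\beta^2)-S(x_N)]$. Substitution gives the identity
$$e^{-\Omega_N+\beta\sum V(r_n)}=w\,e^{-Q_N+\chi t/4}\;e^{\rho B^N(X_t^N-\lambda t)}\;e^{\rho^2X^N_t/2-D\rho^4t/8}.\tag{6}$$
We shall prove that
$$(\mathcal M_N,Q_N,B^N)\Rightarrow(\mathcal M,Q,B),\qquad \mathcal M=e^{Q-\chi t/4}\mathcal Z,\tag{7}$$
where $Q$ is a centered Gaussian of variance $\chi t/2$, and $Q,W,B$ are independent.

This suffices. The unbounded factors in (6) may be truncated, because $\sup_y|B^N(y)|/(1+|y|)$ is tight and the mean of $\mathcal M_N$ is the law of $X^N$, whose endpoint has uniformly sub-Gaussian tails. The last factor in (6) is the Cameron-Martin density that gives $X$ the drift $\lambda$. Passing to $X_s-\lambda s$ removes this drift and preserves the law of the white noise. What remains is (5).

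*Step 2: the density as a martingale.* The averaged gap law is bounded and aperiodic. Hence $|U(z)-\rho|\le Ce^{-cz}$ for $z\ge0$, and the distance from $x$ to the last bead before it is a finite irreducible Markov chain in $x$. Exponential concentration for such chains and a union bound give the following.

(A) Fix $z,z'$. With probability tending to one, the averages of $\bar\eta(x+z)$ and $\bar\eta(x+z)\bar\eta(x+z')$ are within $o(1)$ of $0$ and $\Gamma(z-z')$, uniformly over all intervals in $[1,2KN]$ of length at least $L^{1/4}$.

Put $\psi(z,G)=U(z-G)-U(z)$ for $z\ge1$, and $\psi=0$ for $z\le0$. This function decays exponentially in $z$. By the renewal equation it has mean zero over $G$. Thus $\psi_n(x)=\psi(x-r_{n-1},G_n)$ is a martingale increment. The sum $h_n=\psi_1+\dots+\psi_n$ telescopes:
$$h_n(x)=\begin{cases}\bar\eta(x)+\rho-U(x),&1\le x\le r_n,\\ U(x-r_n)-U(x),&x>r_n.\end{cases}\tag{8}$$
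In particular $|h_n|\le1$ and $\|h_N-\eta\|_1\le C$. With $\Psi(z,z')=\mathbb E\,\psi(z,G)\psi(z',G)$ we have two sum rules,
$$\sum_z\psi(z,G)=1-\rho G,\qquad\sum_z\Psi(z,z+k)=a\Gamma(k).\tag{9}$$
The first follows by telescoping. For the second, orthogonality of the increments gives
$$\mathbb E\,h_\infty(x)h_\infty(x+k)=\sum_yU(y)\Psi(x-y,x+k-y),$$
and we let $x\to\infty$.

*Step 3: the second moment.* Take two thermal copies $r,r'$ of the chain with the same springs. Averaging over $V$ gives
$$\mathbb E\,\mathcal M_N(f)^2=\mathbb E\big[f(X^N)f(X'^N)e^{\beta^2\eta\cdot\eta'}\big].$$
Let $\mathcal F_n$ record the first $n$ springs and the first $n$ gaps of both copies. Put $d_n=r_n-r'_n$, and define $R(d_{n-1})=\mathbb E[\psi_n\cdot\psi'_n\mid\mathcal F_{n-1}]$. The function $R$ decays exponentially, and by (9)
$$\sum_dR(d)=\mathbb E(1-\rho G)(1-\rho G')=\rho^2\sigma_a^2=\Delta .$$
Expanding $h_N\cdot h'_N$ yields
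$$\eta\cdot\eta'=\sum_{n<N}R(d_n)+M_N+O(1),\tag{10}$$
where $M$ is a martingale with the bounded increments
$$M_n-M_{n-1}=\psi_n\cdot h'_{n-1}+h_{n-1}\cdot\psi'_n+\psi_n\cdot\psi'_n-R(d_{n-1}).$$

The first term of (10) is a local time. Indeed, $d_n$ is a random walk whose step has a characteristic function between $0$ and $1-ck^2$ on $[-\pi,\pi]$. So $\mathbb P(d_n=x)\le C/\sqrt{n+1}$, and for summable $H$ the Markov property and Fourier inversion give
$$\mathbb E\Big(\sum_{n<N}H(d_n)\Big)^2\le C\|H\|_1\sqrt L\int_{-\pi}^\pi|\hat H(k)|\min(L,k^{-2})\,dk .$$
Let $H$ be $R$ minus a smooth bump of mass $\Delta$ and width $\epsilon\sqrt L$. Then $|\hat H(k)|\le C\min(1,\epsilon\sqrt L|k|)$, and the bound is $O(L\epsilon\log\frac1\epsilon)$. Hence $\beta^2\sum R(d_n)$ converges, jointly with the two paths, to $\Delta\int_0^t\delta(X_s-X'_s)ds$.

To treat $M$, cut the indices into blocks of length $\ell=\lceil L^{1/4}\rceil$. Discard the blocks whose starting index $n_0$ has $n_0<L^{1/3}$ or $|d_{n_0}|<L^{1/3}$. Their expected fraction tends to zero. In a remaining block one copy, say $r$, stays far behind the other. By (8), the increment of $M$ is then $\sum_z\psi(z,G_n)\bar\eta'(r_{n-1}+z)$, up to a uniformly small error. Its conditional variance is
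$$\sum_{z,z'}\Psi(z,z')\,\bar\eta'(r_{n-1}+z)\,\bar\eta'(r_{n-1}+z')+o(1).\tag{11}$$
Its conditional covariances with $G_n-a_n$ and $G'_n-a_n$ are linear in the variables $\bar\eta'(r_{n-1}+z)$, with summable coefficients.

Fix $z,z'$, and let $H(x)$ be $\bar\eta'(x+z)$ or $\bar\eta'(x+z)\bar\eta'(x+z')$, restricted to $[r_{n_0},r_{n_0}+K\ell]$. This function is $\mathcal F_{n_0}$-measurable, since $r'$ has already passed the window. Apply (8) to the chain restarted at $r_{n_0}$. It shows that
$$\sum_{n_0<n\le n_0+\ell}H(r_n)-\rho\sum_{r_{n_0}<x\le r_{n_0+\ell}}H(x)$$
is a martingale with $\ell$ bounded increments, plus $O(1)$. It is therefore $O(\sqrt\ell)$ in mean square. By (A) and the law of large numbers for the gaps, the block average of $H(r_n)$ tends in mean to $0$ or to $\Gamma(z-z')$, respectively.

So the covariances average to zero, and (11) averages to $\sum\Psi(z,z')\Gamma(z-z')$, which equals $\chi$ by (9). The increments of $X^N$ and $X'^N$ are uncorrelated. The martingale central limit theorem now shows that $(\beta^2M_{sL},X^N_s,X'^N_s)$ converges to three independent Brownian motions, with variance rates $\chi,D,D$.

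All exponential moments of $\beta^2\eta\cdot\eta'$ are bounded. For $M$ this is Azuma's inequality. For the local time it is Khas'minskii's lemma, since $\sup_y\sum_{n\le\epsilon L}\mathbb E|R(y+d_n)|\le C\sqrt{\epsilon L}$. Together with (4), we obtain
$$\mathbb E\,\mathcal M_N(f)^2\to e^{\chi t/2}\,\mathbb E\,\mathcal Z(f)^2=\mathbb E\,\mathcal M(f)^2.\tag{12}$$

*Step 4: the white noise.* For smooth $\phi$ with compact support, let $W_N(\phi)=V\cdot y_\phi$, where
$$y_\phi(x)=\frac{L^{-3/4}}{\sigma_a}\sum_{m=1}^N(a-a_m)\,\phi\Big(\frac mL,\frac{x-A_{m-1}}{\sqrt L}\Big).$$
If $\sigma_a=0$, these variables are not needed and are omitted.

We use one estimate twice. Let $\alpha_n$ and $\gamma_n$ be fixed bounded centered functions of $(q_n,G_n)$. Let $k_{nm}$ be bounded and $\mathcal F_{\max(n,m)-1}$-measurable. Suppose it changes by $O(L^{-1/2})$ when either index changes by one. Suppose also that, with one index fixed, it vanishes outside an interval of $O(\sqrt L)$ values of the other. Then, in mean square,
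$$\frac1L\sum_{n,m\le N}\alpha_n\gamma_mk_{nm}=\frac{\mathbb E[\alpha_1\gamma_1]}L\sum_{n\le N}k_{nn}+o(1).\tag{13}$$
To see this, let $\Theta$ be the largest modulus of a sum of $\alpha$'s or of $\gamma$'s over an interval of $O(\sqrt L)$ indices. Hoeffding's inequality gives $\mathbb E\Theta^2=O(\sqrt L\log L)$. Summation by parts gives $|\sum_{m<n}\gamma_mk_{nm}|\le C\Theta$. The part $m<n$ of the double sum is thus a martingale in $n$ with second moment $O(L^{3/2}\log L)$. The part $m>n$ is treated in the same way. The centered diagonal is a martingale with second moment $O(L)$. This proves (13). Summation by parts also gives
$$|y_\phi|\le CL^{-3/4}\Theta,\qquad|y_\phi(x+1)-y_\phi(x)|\le CL^{-5/4}\Theta.\tag{14}$$

Let $Y_N(V)$ be a finite list consisting of $Q_N$, variables $W_N(\phi_i)$, and values $B^N(y_j)$. Let $Y$ be the corresponding list of $Q$, $W(\phi_i)$ and $B(y_j)$. We claim that the law of $Y_N(V)$ given the springs converges in probability to that of $Y$.

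The entries $W_N$ and $B^N$ are conditionally Gaussian. Apply (13) with $\alpha_n=\gamma_n=a-a_n$ and
$$k_{nm}=L^{-1/2}\sum_x\phi\Big(\frac nL,\frac{x-A_{n-1}}{\sqrt L}\Big)\phi'\Big(\frac mL,\frac{x-A_{m-1}}{\sqrt L}\Big).$$
It gives $y_\phi\cdot y_{\phi'}\to\int_0^t\!\int\phi\phi'$. The covariances of $B^N$ tend to Brownian ones. Those between $B^N$ and $W_N$ are $O(L^{-1/2}\Theta)$ by (14).

The matrix $\mathsf C=\beta^2\Gamma(x-y)$ of $Q_N$ has operator norm $O(\beta^2)$, and $\operatorname{tr}\mathsf C^2\to\chi t$. For a vector $y$ of bounded norm and real $\theta$,
$$\mathbb E\,e^{iV\cdot y+i\theta Q_N}=\frac{e^{-i\theta\operatorname{tr}\mathsf C/2}}{\det(1-i\theta\mathsf C)^{1/2}}\,e^{-y\cdot(1-i\theta\mathsf C)^{-1}y/2}=e^{-\theta^2\chi t/4-y\cdot y/2}+o(1).$$
This proves the claim.

Next we find the effect of the shift $V\to V+\beta\eta$, which the weight $w$ induces. By (14),
$$\beta\,\eta\cdot y_\phi=\beta\sum_n(1-\rho G_n)\,y_\phi(r_{n-1})+O(L^{-1/2}\Theta).$$
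Apply (13) with $\alpha_n=a-G_n$, $\gamma_m=a-a_m$ and $k_{nm}=\phi(m/L,(r_{n-1}-A_{m-1})/\sqrt L)$. Since $\mathbb E\alpha_1\gamma_1=\sigma_a^2$, the variable $W_N(\phi)$ shifts by $\sqrt\Delta\,\phi[X^N]+o(1)$.

The shift of $B^N(y)$ is $\beta^2$ times a sum of $\eta$ over $O(\sqrt L)$ consecutive sites. It vanishes by (A). The shift of $Q_N$ is $\beta V\cdot\mathsf C\eta+\frac12\beta^2\eta\cdot\mathsf C\eta$. The first term has variance $O(\beta^6N)\to0$. The second tends to $\chi t/2$, by (A) and $r_N/N\to a$.

These are exactly the shifts that $\mathcal M$ induces on $Y$, by (3). Therefore, for bounded continuous $g$,
$$\mathbb E[\mathcal M_N(f)\,g(Y_N)]=\mathbb E[f(X^N)\,g(Y_N(V+\beta\eta))]\to\mathbb E[\mathcal M(f)\,g(Y)].\tag{15}$$

*Step 5: conclusion.* Equations (12) and (15), with $Y_N\Rightarrow Y$, give
$$\mathbb E[\mathcal M_N(f)-g(Y_N)]^2\to\mathbb E[\mathcal M(f)-g(Y)]^2 .$$
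Since $\mathcal M(f)$ is a square-integrable function of $(Q,W)$, the right side can be made arbitrarily small by choosing the list and $g$. Hence any finitely many $\mathcal M_N(f)$ converge jointly with $Y_N$. The measures $\mathcal M_N$ are tight because their means are, and $B^N$ is tight by Donsker's theorem. This proves (7). ∎

The scaling laws follow. Put
$$\tau=\Delta^2t/D,\qquad E_0=(\tau/2)^{1/3},\qquad u_*=(2D\Delta\beta^2)^{1/3}N^{2/3},\qquad \sigma^2=D/\sigma_a^2 .$$
Let $Z^{\rm free}=Z_N(1)$, and let $Z^{\rm held}$ be the weight of the configurations with $|u_N|\le\beta^{-2}$. Let $\mathcal A$ be the Airy$_2$ process, independent of $B$.

**Corollary 2.** *Let $\sigma_a>0$. As $N\to\infty$ and then $t\to\infty$, jointly in law,*
$$\frac{\log Z^{\rm held}-\Omega_N+\tau/24}{E_0}\to\mathcal A(0),\qquad\frac{\log Z^{\rm free}-\Omega_N+\tau/24}{E_0}\to\max_y\{\mathcal A(y)-y^2+\sqrt2\,\sigma B(y)\}.$$
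*For the free chain, $u_N/u_*$ converges to the location of the maximum.*

**Proof.** Measure $t$ in units of $D/\Delta^2$ and $x$ in units of $D/\Delta$. Then $Z$ solves $\partial_\tau Z=\frac12\partial_x^2Z+WZ$, and $\rho B$ becomes $\sigma B$. Set
$$h_\tau(y)=E_0^{-1}\big[\log Z(\tau,2^{1/3}\tau^{2/3}y)+\tau/24\big].$$
It is known that $h_\tau(y)\Rightarrow\mathcal A(y)-y^2$ locally uniformly [2], and that $\sup_y[h_\tau(y)+y^2/2]$ is tight [11]. In the same variables, $\sigma B$ becomes $E_0\sqrt2\,\sigma B(y)$ in law. Laplace's method applied to (5) gives all three limits. The maximum is almost surely unique because $B$ is independent of $\mathcal A$. ∎

The chain thus has the exponents $1/3$ and $2/3$, and a held chain has the Tracy-Widom law of the DP. A free chain has instead the law found for growth from Brownian initial data [12], while the free DP corresponds to $\sigma=0$.

The difference is measurable. The mean of the maximum is convex and even in $\sigma$. It exceeds its value at $\sigma=0$, as one sees by evaluating at the $\sigma=0$ maximizer. So it increases strictly with $\sigma$. The mean of the limit of $\log(Z^{\rm free}/Z^{\rm held})/E_0$, an amplitude that is universal for the DP, therefore depends on the springs. The parameters of Ref. [6] give $\sigma^2\le1/15$, which may explain why no deviation was seen.

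We now turn to the driven chain at zero temperature, with pinning of any fixed strength. The positions $r_0,\dots,r_N$ are real and obey
$$\partial_tr_n=T_n-T_{n-1}+F-g(r_n),\qquad T_n=\kappa(r_{n+1}-r_n-a_n),\qquad T_{-1}=T_N=0.\tag{16}$$
The pinning force $g$ is white noise convolved with a smooth nonzero kernel $\omega\ge0$, supported on an interval of length $b$. Its covariance is thus nonnegative and vanishes at distances $\ge b$. The spring lengths are any numbers in $[b,K]$, and now $A_n=\sum_{m<n}a_m$. One may add a hard or soft repulsion of range at most $b$ to prevent crossing.

The corresponding DP has an independent copy $g_n$ of the force for each $n$. Call a sequence $(u_n)$ a *barrier* at force $F$ if, at every interior index,
$$\kappa(u_{n+1}-2u_n+u_{n-1})+F\le g_n(u_n).\tag{17}$$
A line starting behind a barrier cannot cross it [13]. We define the DP threshold $F_*$ as the supremum of the forces at which, with positive probability, there is a barrier $u_0,u_1,\dots$ with $\sup_n|u_n|/(n+1)<\infty$.

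For the chain, a *run* of $\ell$ springs is a configuration of $\ell+1$ consecutive beads with all gaps at least $b$, in which the right side of (16) is nonpositive for the interior beads. Any stretch of a pinned chain whose gaps all exceed $b$ is a run.

**Theorem 3.** *(a) Let $F<F_*$. There are $p,M>0$, independent of $N$, such that with probability at least $p$ the chain released at its natural length never advances its rear bead by more than $M$.*

*(b) Let $s\ge\max(1,K)$ and $F\ge F_*-c/s^2$. The probability that $\ell$ given consecutive springs can form a run inside a given interval of length $\ell s$ is at most*
$$Ce^{-c\ell/s^3}.\tag{18}$$
*The constants depend only on $\kappa$ and $\omega$.*

By (a), chains of every length are trapped below $F_*$. The threshold of the chain is therefore at least $F_*$, and (b) applies there. Fix $\epsilon>0$, take $s=2\ell^{1/3}/\log N$, and sum (18) over labels and positions. With probability tending to one, for all $F\ge F_*$, every run of $\ell\ge N^\epsilon$ springs within distance $e^{(\log N)^2}$ of the origin satisfies
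$$r_{n+\ell}-r_n\ge\ell^{4/3}/\log N.\tag{19}$$
A run containing a fixed fraction of the beads thus has roughness exponent $\zeta\ge4/3$. The scaling proposed in Ref. [5] would give gaps of order $N^{1/4}$, and hence runs, on such a fraction of the chain, with total extension $N^{5/4}$. This is excluded by (19).

The mechanism is that of the Harris criterion [14]. A run with mean gap $s$ samples only $\ell s$ units of substrate, so its own threshold fluctuates by $(\ell s)^{-1/2}$. Its springs can absorb a force mismatch of about $s/\ell$ per bead. The two are compatible only if $s\gtrsim\ell^{1/3}$.

The proof needs a finite-size criterion, built from overlapping barriers as in Ref. [3]. Let $P(m,W,F)$ be the probability that the DP has a barrier $u_0,\dots,u_m$ with values in $[0,W]$. From here on $W$ is a width.

**Lemma 4.** *There is an absolute constant $C_0$ with the following property. Let $m\ge4$, $W\ge b$ and $P(m,W,F)\ge p>0$. Put $F'=F-C_0\kappa W/(pm^2)$. For each $\gamma>0$ there is $M$ such that, with probability at least $1/2$, the DP has a barrier at force $F'$ with $0\le u_n\le M+\gamma n$ for all $n\ge0$. In particular $F_*\ge F'$.*

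**Proof.** Take columns $n\in\mathbb Z$. Set $h=\lfloor m/2\rfloor$, $J=\lceil C/p\rceil$ and $H=2WJ$. For integers $k$ and $j\ge0$, call $(k,j)$ open if the columns $kh,\dots,(k+2)h$ carry a barrier at force $F-6\kappa H/h^2$ with
$$jH\le u_n-3H(n/h-k-1)^2\le(j+1)H-b.$$
Subtracting the parabola restores the force $F$. It also translates each $g_n$, which does not change their joint law. The allowed band contains $J$ strips of width $W$ at mutual distance at least $b$. So each site is open with probability at least $1-(1-p)^J\ge1-e^{-C}$.

The sites have an absolute finite range of dependence. For a large absolute constant $C$, they therefore dominate independent site percolation of density as close to one as we wish [15]. At such densities, Lipschitz percolation [16] provides open sites $(k,j(k))$ for all $k$, with $|j(k+1)-j(k)|\le1$ and uniform exponential tails for $j(k)$.

Let $u$ be the pointwise minimum of the corresponding barriers. At either end column, barrier $k$ is at least $(j(k)+3)H$. The neighboring barrier, which is centered there, is below $(j(k)+2)H$. So at every column the minimum is attained by a barrier for which that column is interior. At the two adjacent columns $u$ lies below that barrier, so (17) holds for $u$.

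Finally, $0\le u_n\le(j(k)+4)H$ on block $k$, and the exponential tails give the linear bound. The force lost is $6\kappa H/h^2\le C_0\kappa W/(pm^2)$. ∎

**Proof of Theorem 3.** (a) Choose $F<F_1<F_2<F_*$. By the definition of $F_*$, there is $C$ such that $P(m,Cm,F_2)$ stays bounded away from zero. Lemma 4, with $m$ large, gives barriers at force $F_1$. Use it with $\gamma=(F_1-F)/\kappa$, and define
$$w_0=0,\qquad w_{n+1}-w_n=M+b+\gamma n,\qquad I_n=A_n+w_n+[0,M+\gamma n].$$
The intervals $I_n$ are more than $b$ apart. So the restrictions of $g$ to them are independent, and serve as the columns of a DP.

With probability at least $1/2$, we obtain positions $\hat r_n=A_n+w_n+u_n\in I_n$ at which the force on every interior bead is nonpositive. All tensions there are positive, so the same holds for the front bead, whatever $N$ is. It holds for the rear bead if $g\ge F+\kappa(2M+b+\gamma)$ on $I_0$. That event has positive probability and is independent of the other columns.

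The chain $r_n=A_n$ starts behind $\hat r$, and by the no-passing rule [13] it stays there. Repulsion does not affect this. A bead that reaches $\hat r_n$ is more than $b$ ahead of its rear neighbor, so a contact can only push it back.

(b) Take the interval to be $[0,\ell s]$ and number the beads $0,\dots,\ell$. Let $\pi(F)$ be the probability to be bounded, and let $0<\delta\le1$.

We first raise the force. Adding $\delta$ to $g$ on the interval turns a run at force $F$ into a run at force $F+\delta$. It is achieved by adding $\delta/\int\omega$ to the white noise on an interval of length $\ell s+b$. The Cameron-Martin formula and the Cauchy-Schwarz inequality give
$$\pi(F)\le e^{C_2\delta^2\ell s}\,\pi(F+\delta)^{1/2}.\tag{20}$$

We next compare with the DP. Gordon's inequality [17] concerns centered Gaussian arrays $\xi_{in}$ and $\xi'_{in}$. Suppose their covariances agree within each row $i$, and those of $\xi$ are at least as large between different rows. Then for any constants $e_{in}$, the variable $\max_i\min_n(\xi_{in}-e_{in})$ is stochastically dominated by $\max_i\min_n(\xi'_{in}-e_{in})$.

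Let $i$ label configurations in the interval with gaps at least $b$. Take $\xi_{in}=g(r_n)$, $\xi'_{in}=g_n(r_n)$ and $e_{in}=T_n-T_{n-1}+F+\delta$, for interior $n$. Within one configuration, both arrays have independent entries of equal variance. Between configurations the hypothesis holds because the covariance of $g$ is nonnegative. Finite nets and continuity extend the comparison to all configurations. So $\pi(F+\delta)$ is at most the probability that a run exists when each bead has its own substrate. In that case $u_n=r_n-A_n$ is a DP barrier. This step is a Gaussian analogue of the covering comparison in percolation [18].

We bound the latter probability by blocks. Let $k=\lfloor\ell/m\rfloor$ and $z_i=\lfloor r_{im}/(ms)\rfloor$ for $0\le i\le k$. Since $0\le z_0\le\dots\le z_k\le k$, there are at most $2\cdot4^k$ such sequences. For each of them, at least $k/2$ blocks have $z_{i+1}-z_i\le2$. On such a block, $u$ lies in a prescribed interval of length $3ms+Km\le4ms$. Different blocks use different interior columns. Hence
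$$\pi(F+\delta)\le2\cdot4^k\,P(m,4ms,F+\delta)^{k/2}.$$
Set $p=(4e)^{-2}$ and suppose $F\ge F_*-\delta/2$. Choose $m=\lceil C_1s/\delta\rceil$ with $C_1>\max(4,8C_0\kappa/p)$. Then $P(m,4ms,F+\delta)<p$, for otherwise Lemma 4 would give $F_*>F_*$. Thus $\pi(F+\delta)\le2e^{-k}$, and (20) becomes
$$\pi(F)\le C\exp\Big[C_2\delta^2\ell s-\frac{\ell\delta}{4C_1s}\Big].$$
Taking $\delta=c_1/s^2$ with $c_1=\min(1,1/(8C_1C_2))$ gives (18). ∎

The simulations of Ref. [5] use bumps of random sign. Their force has some negative correlations, so Gordon's inequality does not apply. The counting argument of Chayes, Chayes, Fisher and Spencer [14] still rules out the finite-size scaling of the DP, for any rule governing bead contacts.

Let the substrate consist of one finite-range bump per unit length, with i.i.d. amplitudes of law $\mu_\theta$. Assume that $\theta$ ranges over an interval on which $\mu_\theta$ is Lipschitz in Hellinger distance. An example is the density proportional to $e^{-\theta V^2}$ on $[-V_0,V_0]$, which at $\theta=0$ is the one used in Ref. [5]. For $\zeta>1$, let $\pi_N(\theta,F)$ be the probability that the chain, released at the origin, stays in $[-N^\zeta,N^\zeta]$ forever.

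**Proposition 5.** *Suppose there are $\nu>0$ and a function $F_c(\theta)$ such that, for all large $N$ and all $\theta$,*
$$\pi_N\ge\tfrac34\ \text{ for }F\le F_c(\theta)-N^{-1/\nu},\qquad\pi_N\le\tfrac14\ \text{ for }F\ge F_c(\theta)+N^{-1/\nu}.$$
*Then either $\zeta\nu\ge2$, or $F_c$ does not depend on $\theta$.*

**Proof.** The event involves only $O(N^\zeta)$ amplitudes. Squared Hellinger distance is subadditive over independent variables, so
$$|\pi_N(\theta,F)-\pi_N(\theta',F)|\le C|\theta-\theta'|N^{\zeta/2}.$$
For $\theta'$ close to $\theta$, take the largest $N$ that makes the right side at most $1/4$. The two transition windows must then overlap. Hence
$$|F_c(\theta)-F_c(\theta')|\le2N^{-1/\nu}\le C|\theta-\theta'|^{2/(\zeta\nu)}.$$
A function that is Hölder continuous with exponent above one is constant. ∎

Finite-size scaling of the DP [19] amounts to the hypothesis of Proposition 5, with $\zeta$ and $\nu$ slightly above $1.25$ and $1.33$. Their product is about $1.67$. The chain could obey this scaling only if its threshold were independent of the strength of the pinning.

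In summary, the two halves of the conjecture have different fates. In equilibrium the long-ranged correlations produce only the common energy $\Omega_N$, a uniform strain, and a Brownian potential at the free end. At depinning they make the local threshold fluctuate more than the DP exponents allow.

These results have limits. Theorem 1 concerns weak pinning, and the statics at fixed $\beta$ or zero temperature remains open. Theorem 3 concerns stretches without contacts on a random-force substrate. For bump potentials we have only the inequality of Proposition 5. The DP values $1.25$ and $1.33$ used for comparison are numerical. We have not determined the true depinning exponents of the chain.

---

[1] T. Alberts, K. Khanin and J. Quastel, Ann. Probab. **42**, 1212 (2014); J. Stat. Phys. **154**, 305 (2014).

[2] G. Amir, I. Corwin and J. Quastel, Commun. Pure Appl. Math. **64**, 466 (2011); J. Quastel and S. Sarkar, J. Am. Math. Soc. **36**, 251 (2023); B. Virág, arXiv:2008.07241; X. Wu, arXiv:2301.00547.

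[3] N. Dirr, P. W. Dondl and M. Scheutzow, Interfaces Free Bound. **13**, 411 (2011).

[4] E. E. Ferrero, S. Bustingorry and A. B. Kolton, Phys. Rev. E **87**, 032122 (2013).

[5] D. Cule and T. Hwa, Phys. Rev. Lett. **77**, 278 (1996); cond-mat/9603073.

[6] D. Cule and T. Hwa, Phys. Rev. B **57**, 8235 (1998); cond-mat/9709224.

[7] S. Bustingorry, A. B. Kolton and T. Giamarchi, arXiv:1006.5853.

[8] J. Quastel, A. Ramírez and B. Virág, arXiv:2210.13607.

[9] R. W. Robinson and N. C. Wormald, Random Struct. Algorithms **5**, 363 (1994); S. Janson, Combin. Probab. Comput. **4**, 369 (1995).

[10] A. Shamov, J. Funct. Anal. **270**, 3224 (2016).

[11] I. Corwin, P. Ghosal and A. Hammond, Ann. Probab. **49**, 832 (2021), Sec. 4; arXiv:1907.09317.

[12] S. Chhita, P. L. Ferrari and H. Spohn, Ann. Appl. Probab. **28**, 1573 (2018).

[13] A. A. Middleton, Phys. Rev. Lett. **68**, 670 (1992).

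[14] A. B. Harris, J. Phys. C **7**, 1671 (1974); J. T. Chayes, L. Chayes, D. S. Fisher and T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).

[15] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Ann. Probab. **25**, 71 (1997).

[16] N. Dirr, P. W. Dondl, G. R. Grimmett, A. E. Holroyd and M. Scheutzow, Electron. Commun. Probab. **15**, 14 (2010).

[17] Y. Gordon, Israel J. Math. **50**, 265 (1985).

[18] I. Benjamini and O. Schramm, Electron. Commun. Probab. **1**, 71 (1996).

[19] C. J. Bolech and A. Rosso, Phys. Rev. Lett. **93**, 125701 (2004).
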